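# Random subspace minimization without function values: a complexity bound independent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavia, Gratton, Morini and Toint proved that an objective-function-free method of order $p$, working in random $\ell$-dimensional subspaces of $\mathbb R^n$, finds an $\epsilon$-stationary point in $O(\epsilon^{-(p+1)/p})$ iterations. They use a probabilistic hypothesis, verified for $p=2$ when the Hessian has low rank, and their constant grows like $(n/\ell)^{(p+1)/(2p)}$. We remove the dependence on $n$, for every $p\ge2$, assuming only that the Hessian has low rank everywhere. Bounds on the gradient and on negative curvature are not needed. The proof rests on a geometric fact: for such functions, the Taylor remainder on a Gaussian subspace does not grow with the ambient dimension. We also prove lower bounds for the original algorithm, and show that storing past sketches removes the rank assumption altogether.

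## 1. Setting and previous results

Fix $p\ge2$ and $1\le\ell<n$. Throughout we assume:

**(A)** $f\in C^p(\mathbb R^n)$, $\Delta:=f(x_0)-\inf f<\infty$, and $\|D^pf(x)-D^pf(y)\|\le L\|x-y\|$ for some $L>0$.

Norms are Euclidean or the induced operator norms. We write $C$ for absolute constants and $C_p$ for constants depending only on $p$. A point $x$ is *$\epsilon$-stationary* if $\|\nabla f(x)\|\le\epsilon$. Let
$$T_x(y)=\sum_{j=0}^p\frac1{j!}D^jf(x)[y-x]^j .$$

A *sketch* is an $\ell\times n$ matrix $S$ with independent $N(0,1/\ell)$ entries. An *evaluation* at $x$ draws a fresh sketch and returns $S$ and the polynomial $u\mapsto T_x(x+S^Tu)-f(x)$. Values of $f$ are never available.

The algorithm SKOFFAR$p$ of [1] takes steps $s=S^T\hat s$ satisfying
$$T_x(x+s)-f(x)+\frac{\sigma\|s\|^{p+1}}{(p+1)!}\le0,\qquad
\|S\nabla T_x(x+s)\|\le\frac{\theta\sigma}{p!}\|s\|^{p-1}\|Ss\|. \tag{1}$$
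Here $\theta>1$, and the adaptive parameter $\sigma$ stays above a fixed $\sigma_*>0$.

The main theorem of [1] gives $O(\epsilon^{-(p+1)/p})$ iterations with high probability. Besides (A), it assumes:

- a bounded gradient (AS.4);
- uniform lower bounds on the directional derivatives of orders $2,\dots,p$ (AS.5);
- that each step has length $\Omega(\epsilon^{1/p})$ with probability bounded below (AS.6).

For $p=2$, AS.6 is verified there when $\ell$ exceeds a multiple of $\operatorname{rank}[\nabla f,\nabla^2f]$, or when the sketched Hessian is very small. It is not verified for $p\ge3$. The resulting constant contains the factor $(n/\ell)^{(p+1)/(2p)}$ [1, §4].

The related results known to me concern $p=2$:

- Shao [2] and Cartis, Shao and Tansley [3] obtain $O(\epsilon^{-3/2})$ for low-rank Hessians, using function values. Their constants also grow with $n/\ell$.
- Higuchi, Poirion and Takeda [4] obtain $O((n/\ell)^{3/4}\epsilon^{-3/2})$ when $f$ varies only along a fixed low-dimensional subspace. Their theorem for general $f$ ties $\ell/n$ to $\epsilon$.
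- The method of Zhao, Lucchi and Doikov [5] in general needs $\ell=\Omega(n)$ for the rate $\epsilon^{-3/2}$.

If $f$ varies only along a fixed subspace, a single random embedding already eliminates $n$ [6]. Low Hessian rank is a much weaker condition. For a nonzero smooth bump $\beta$ supported in $(0,1)$, the function $\sum_{j=2}^n\beta(x_1-j)\cos x_j$ has Hessian rank at most $2$, yet its gradients span $\mathbb R^n$.

With full derivatives, the benchmark is $O(L^{1/p}\Delta\,\epsilon^{-(p+1)/p})$ [7]. This is the optimal dimension-free bound under (A) [8].

## 2. Results

For a polynomial $Q$ and a closed ball $B(c,\delta)$, call a pair $(u,w)$ of points in the ball *admissible* if
$$\delta\|\nabla Q(w)\|\le2\,\bigl(Q(c)-Q(u)\bigr).$$
Finitely many gradient steps on $Q$ produce such a pair (Lemma 4).

**Algorithm 1.** Given $N\ge1$ and any $\gamma>0$, set $\delta=\gamma N^{-1/(p+1)}$. For $i=0,\dots,N-1$:

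1. Evaluate at $x_i$, obtaining $S_i$ and $q_i(u)=T_{x_i}(x_i+S_i^Tu)-f(x_i)$.
2. If $\|S_i\|_F^2>8n$, set $u_i=w_i=0$ (a *null step*). Otherwise take an admissible pair $(u_i,w_i)$ for $q_i$ on $B(0,\delta)\subset\mathbb R^\ell$.
3. Set $x_{i+1}=x_i+S_i^Tu_i$ and output $z_i=x_i+S_i^Tw_i$.

Like SKOFFAR$p$, this method uses one sketch per iteration, solves an $\ell$-dimensional subproblem, and accepts every step.

We consider two hypotheses, each with associated numbers $\ell_0$ and $k$.

- **(H)** $\operatorname{rank}\nabla^2f(x)\le r$ for all $x$. Put $\ell_0=\binom{r+p-1}{p-1}$ and $k=\min\{n,(2+r/p)\ell_0\}$.
- **(E)** $f=f\circ\Pi$ for an orthogonal projector $\Pi$ of rank $d$. Put $\ell_0=k=d$.

Hypothesis (H) imposes no rank condition on derivatives of order three or more. For $p=2$ it gives $\ell_0=r+1$.

**Theorem 1 (main result).** *Assume (A), either (H) or (E), and $\ell\ge\ell_0$. Put*
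$$\mu=\frac{\ell}{\ell-\ell_0+1},\qquad \kappa=1+\frac k\ell,\qquad
\Gamma=C_p\,\mu\Bigl(\frac\Delta\gamma+L\kappa^{(p+1)/2}\gamma^p\Bigr),$$
*and $M=\max\{N^{2/(p+1)},\,N(8n)^{(1-p)/2}\}$. With probability at least $1-C_pe^{-M/8}$, at least $N/8$ of the outputs of Algorithm 1 satisfy*
$$\|\nabla f(z_i)\|\le\Gamma N^{-p/(p+1)}.$$
*If the algorithm is run from $x_0$ with $N=1,2,4,\dots$, the number $N_\epsilon$ of evaluations until the first $\epsilon$-stationary output satisfies*
$$\mathbb E N_\epsilon\le C_p\bigl(1+(\Gamma/\epsilon)^{(p+1)/p}\bigr).$$

No knowledge of $L$ or $\Delta$ is needed. Under (H) we have $\kappa\le3+r/p$, so the complexity bound does not depend on $n$.

If $\ell\ge2\ell_0$ and $\gamma=(\Delta/L)^{1/(p+1)}\kappa^{-1/2}$, the theorem gives
$$\mathbb E N_\epsilon\le C_p\Bigl(1+\kappa^{(p+1)/(2p)}L^{1/p}\Delta\,\epsilon^{-(p+1)/p}\Bigr).$$
Thus $\kappa$ replaces the ratio $n/\ell$ of [1]. For $\ell\ge(2+r/p)\ell_0$ we have $\kappa\le2$, and the bound matches the full-space benchmark up to a factor $C_p$.

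The next theorem shows that SKOFFAR$p$, with parameters independent of $n$, cannot achieve this. It also shows that SKOFFAR$p$ loses its rate as soon as the rank exceeds $\ell$.

**Theorem 2 (lower bounds).** *Consider any method whose steps satisfy (1), with independent sketches and any rule for choosing $\sigma\ge\sigma_*$. Let $1\le d\le n$, and let $\epsilon$ be small enough in terms of $p$ and $\sigma_*$. There is an $f$ satisfying (A) and (E), with $\Delta<3$ and derivatives of orders $1,\dots,p+1$ bounded independently of $\epsilon$ and $n$, with the following property. With probability at least $1/2$, no iterate $x_i$ with $i\le N$ is $\epsilon$-stationary, where $N$ is any applicable entry of this table:*

| | condition | $N$ |
|---|---|---|
| (a) | any $d\ge1$ | $c\,(n/\ell)^{(p+1)/(2p)}\epsilon^{-(p+1)/p}$ |
| (b) | $d=\ell+1$ | $c'\epsilon^{-(3p+1)/(2p)}$ |
| (c) | $d=\ell+2$ | $c'\epsilon^{-2}/\log(1/\epsilon)$ |
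| (d) | $d\ge\ell+3$ | $c\,\frac{n-\ell}{n}\,\frac{d-\ell}{\ell}\,\epsilon^{-2}$ |

*Here $c>0$ depends only on $p,\theta,\sigma_*$, and $c'>0$ may also depend on $\ell$.*

Since $(3p+1)/(2p)>(p+1)/p$, hypothesis AS.6 cannot be deleted from the theorem of [1] while keeping a uniform constant. It can be deleted if the algorithm stores past sketches.

**Theorem 3 (no rank assumption).** *Assume only (A), and let $m=\lceil n/\ell\rceil$. There is an algorithm, with inputs $\epsilon$ and any $\gamma>0$, that almost surely returns an $\epsilon$-stationary point after at most*
$$C_p\Bigl(m^p+m^{(p+1)/2}\bigl((\Delta/\gamma+L\gamma^p)/\epsilon\bigr)^{(p+1)/p}\Bigr)$$
*evaluations.*

Theorem 3 extends lazy derivative updates [9, 10, 11, 12] to all orders at once. In our cost model, the schedule of Doikov and Grapiglia [10] gives the factor $m^{p-1+1/p}$. That of Kabgani [12] gives $m^{p-2+3/p}$ for $p\ge3$. Our exponent is smaller than both for every $p\ge4$, and equals Kabgani's for $p=3$. For $p=2$, accelerated lazy Hessian methods give the better exponent $4/3$; see [13, 14].

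## 3. Tools

We use four standard facts.

**(F1)** [19] If $h$ is $\lambda$-Lipschitz and $g$ is standard Gaussian, then $\mathbb P(|h(g)-\mathbb Eh(g)|>t)\le2e^{-t^2/(2\lambda^2)}$. If a continuous process on the unit sphere of $\mathbb R^a$ satisfies $\mathbb P(|X_\omega-X_{\omega'}|>t)\le2e^{-t^2/(2\|\omega-\omega'\|^2)}$, then Dudley's inequality gives $\mathbb E\sup_\omega X_\omega\le\mathbb EX_{\omega_0}+C\sqrt a$ for any fixed $\omega_0$.

**(F2)** [20, Prop. A.3] Let $G$ be an $a\times b$ standard Gaussian matrix with $a\le b$, and let $\nu=b-a+1$. Then $\mathbb P\bigl(\sigma_{\min}(G)\le t\nu/(e\sqrt b)\bigr)\le t^\nu$. For $a=1$ this is the usual $\chi^2$ lower-tail bound.

**(F3)** [21, Ch. 6] A finite convex function on $\mathbb R^n$ has a second-order expansion almost everywhere. Its distributional Hessian is a positive semidefinite measure, whose absolutely continuous part is the pointwise Hessian.

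**(F4)** [22, Thm. 3.2.12] Let $\zeta\in\mathbb R^\ell$ and $G\in\mathbb R^{\ell\times b}$ be independent standard Gaussians, with $b\ge\ell$. Then $\zeta^T(GG^T)^{-1}\zeta$ is distributed as a ratio $\chi^2_\ell/\chi^2_{b-\ell+1}$ of independent variables.

**Lemma 4.** *An admissible pair exists and is found by finitely many gradient steps.*

*Proof.* If $\nabla Q(c)=0$, take $u=w=c$. Otherwise run gradient descent from $c$ with a fixed stepsize. Choose it so small that a step from any $v$ in the ball has length at most $\delta/3$ and decreases $Q$ by at least $\frac34\|\nabla Q(v)\|$ times its length. Let $u$ be the current point and $w$ the visited point with the smallest gradient.

When the path length first reaches $2\delta/3$, the path is still in the ball and $Q(c)-Q(u)\ge\frac\delta2\|\nabla Q(w)\|$. If the path length never reaches $2\delta/3$, the gradients tend to zero. The total decrease is at least that of the first step, so the pair again becomes admissible. ∎

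We measure the Taylor remainder by a length. For fixed $x$, put $E=f-T_x$. Let $\Psi_x(y)$ be the least $\rho\ge0$ such that
$$\|D^jE(y)\|\le\frac{L\rho^{p+1-j}}{(p+1-j)!}\qquad(0\le j\le p). \tag{2}$$

**Lemma 5.** *$\Psi_x(x)=0$, and $\Psi_x$ is $1$-Lipschitz.*

*Proof.* The first claim is clear. Let $\rho=\Psi_x(y)$ and $h=\|y'-y\|$. Since $D^pE$ is $L$-Lipschitz, Taylor's formula gives
$$\|D^jE(y')\|\le L\sum_{i=0}^{p+1-j}\frac{\rho^{p+1-j-i}h^i}{(p+1-j-i)!\,i!}=\frac{L(\rho+h)^{p+1-j}}{(p+1-j)!}.$$
Hence $\Psi_x(y')\le\rho+h$. ∎

Finally, let $V_x=\operatorname{span}\{\nabla T_x(y):y\in\mathbb R^n\}$. Separating homogeneous parts shows that
$$V_x^\perp=\{a: D^jf(x)[a,\cdot,\dots,\cdot]=0\text{ for }1\le j\le p\}. \tag{3}$$
The polynomial $T_x$ is invariant under translations by $V_x^\perp$.

## 4. Low-rank Hessians and Gaussian steps

A step of Algorithm 1 can have length about $\delta\sqrt{n/\ell}$, so Lemma 5 alone would give a dimension-dependent bound. The following proposition removes that dependence.

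**Proposition 6.** *Assume (H) or (E). Then $\dim V_x\le\ell_0$ for every $x$. Moreover, for all $x,y\in\mathbb R^n$ and $t\ge0$, with $g\sim N(0,I_n)$,*
$$\mathbb E\,|\Psi_x(y+tg)-\Psi_x(y)|\le t\sqrt k. \tag{4}$$

Under (E), $V_x\subseteq\operatorname{range}\Pi$ and $\Psi_x=\Psi_x\circ\Pi$, so the proposition follows from Lemma 5. Likewise, (4) always holds with $k=n$. For the rest of this section we therefore assume (H) and take
$$k=(2+r/p)\ell_0=\binom{r+p}{p}+\ell_0 .$$

### 4.1 Flat pieces

Where the Hessian has constant rank, the level sets of the gradient are locally affine [16]. We need a version of this classical fact for higher derivatives.

**Lemma 7.** *Suppose $\nabla^2f$ has constant rank near $z$, and let $1\le q\le p$. There is a subspace $K$ of codimension at most $\binom{r+q}{q}$ such that $f,Df,\dots,D^qf$ are constant on a neighbourhood of $z$ in $z+K$.*

*Proof.* Let $s\le r$ be the rank. If $s=0$, then $f$ is affine near $z$ and we take $K=\nabla f(z)^\perp$.

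Otherwise choose orthonormal coordinates $(v,w)\in\mathbb R^s\times\mathbb R^{n-s}$ with $f_{vv}(z)$ invertible. The map $(v,w)\mapsto(\eta,w)=(f_v(v,w),w)$ is a local $C^{p-1}$ diffeomorphism. Let $\Theta(\eta,w)=(v(\eta,w),w)$ be its inverse, defined on a product of balls around the image $(\eta_0,w_0)$ of $z$.

Consider the partial Legendre transform
$$F(\eta,w)=\eta\cdot v(\eta,w)-f(\Theta(\eta,w)).$$
Differentiation gives
$$\Theta=(F_\eta,w),\qquad \nabla f\circ\Theta=(\eta,-F_w). \tag{5}$$
In particular $F\in C^p$. Also
$$F_{ww}=-(f_{ww}-f_{wv}f_{vv}^{-1}f_{vw})\circ\Theta=0,$$
because $\nabla^2f$ and its block $f_{vv}$ both have rank $s$. Hence $F(\eta,w)=a(\eta)+b(\eta)\cdot w$ with $a,b\in C^p$.

Let $W$ be the set of $w$ in the domain such that
$$\partial_\eta^jF(\eta_0,w)=\partial_\eta^jF(\eta_0,w_0)\qquad(2\le j\le q).$$
These are at most $\sum_{j=2}^q\binom{s+j-1}{j}$ affine equations in $w$. A derivative of $F$ that involves a differentiation in $w$ does not depend on $w$. So all derivatives of $F$ of orders $2,\dots,q$ are constant on $\{\eta_0\}\times W$.

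By (5), $\nabla f\circ\Theta$ is constant on this set, and so are the derivatives of orders $1,\dots,q-1$ of both $\Theta$ and $\nabla f\circ\Theta$. Apply the chain rule and the inverse function theorem to $\nabla f=(\nabla f\circ\Theta)\circ\Theta^{-1}$. It follows that $Df,\dots,D^qf$ are constant on $\Theta(\{\eta_0\}\times W)$.

The map $w\mapsto\Theta(\eta_0,w)$ is affine and injective. This image is therefore a neighbourhood of $z$ in an affine subspace of codimension at most
$$s+\sum_{j=2}^q\binom{s+j-1}{j}=\binom{s+q}{q}-1.$$
Intersecting with $z+\nabla f(z)^\perp$ makes $f$ constant as well. ∎

We can now prove the first claim of Proposition 6. At a point $z$ of locally constant rank, apply Lemma 7 with $q=p-1$ and differentiate along $K$. By (3), $K\subseteq V_z^\perp$, so $\dim V_z\le\ell_0$.

Such points are dense: in any open set, a point of maximal Hessian rank is one. By (3), $\dim V_x$ is the rank of a linear map depending continuously on $x$, so it is lower semicontinuous. Hence $\dim V_x\le\ell_0$ for every $x$.

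### 4.2 A maximum principle

The flat pieces may be very small, and Lemma 7 says nothing at points where the rank changes. The next lemma extracts a property that holds everywhere.

Fix $x$, let $P$ be the orthogonal projector onto $V_x$, and put
$$\Phi(y)=\bigl(Py,\,f(y),\,Df(y),\dots,D^pf(y)\bigr),\qquad Z(y)=\Phi^{-1}(\Phi(y)).$$
The map $\Phi$ is continuous, so the fibres $Z(y)$ are closed. Since $T_x$ and its derivatives depend only on $Py$, the function $\Psi_x$ is constant on each fibre.

**Lemma 8.** *Let $h$ be a quadratic polynomial whose restriction to $Z(z)$ has a local maximum at $z$. Then $\nabla^2h$ has at most $k$ positive eigenvalues.*

*Proof.* Subtracting a small multiple of $\|\cdot-z\|^2$ does not change the number of positive eigenvalues. We may therefore assume that $z$ is the unique maximizer of $h$ on $Z(z)\cap B$, for a closed ball $B$ centred at $z$. We use downward induction on $s=\operatorname{rank}\nabla^2f(z)$.

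Suppose first that the rank is constant near $z$, which is automatic if $s=r$. By Lemma 7 with $q=p$, the fibre contains a neighbourhood of $z$ in $z+(K\cap\ker P)$. Thus $\nabla^2h$ is negative semidefinite on a subspace of codimension at most $k$, as required.

Otherwise, by lower semicontinuity of rank, there are points $z_i\to z$ with Hessian rank greater than $s$. For large $i$, let $y_i$ maximize $h$ on the nonempty compact set $Z(z_i)\cap B$. Every limit point $y$ of $(y_i)$ satisfies $\Phi(y)=\Phi(z)$ and $h(y)\ge h(z)$. Hence $y_i\to z$.

For large $i$, the point $y_i$ is interior to $B$, so it is a local maximizer of $h$ on $Z(y_i)=Z(z_i)$. The matrix $\nabla^2f(y_i)=\nabla^2f(z_i)$ has rank greater than $s$. Since $\nabla^2h$ is constant, the induction hypothesis at $y_i$ finishes the proof. ∎

### 4.3 Proof of (4)

We study the squared distance to a fibre, in the spirit of Ambrosio and Soner [17]. Fix $y$, and put $Z=Z(y)$ and $U(\xi)=\operatorname{dist}(\xi,Z)^2$. The function
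$$\|\xi\|^2-U(\xi)=\sup_{z\in Z}\,(2\xi\cdot z-\|z\|^2)$$
is convex. By (F3), $U$ has a second-order expansion at almost every $\xi$, with Hessian $A(\xi)\preceq2I$. Moreover, its distributional Laplacian is at most $\operatorname{tr}A(\xi)\,d\xi$.

Take such a point $\xi$ and a nearest point $z\in Z$. For every $z'\in Z$,
$$U(\xi+z'-z)\le\|\xi-z\|^2=U(\xi).$$
Hence, for each $\eta>0$, the quadratic
$$h(z')=\nabla U(\xi)\cdot(z'-z)+\tfrac12\,(A(\xi)-\eta I)[z'-z]^2$$
has a local maximum on $Z$ at $z$. Apply Lemma 8 and let $\eta\downarrow0$. This shows that $A(\xi)$ has at most $k$ positive eigenvalues. Each is at most $2$, so the distributional Laplacian of $U$ is at most $2k$.

Since $U$ has at most quadratic growth, we may test this inequality against the heat kernel. This gives $\frac{d}{d\tau}\mathbb EU(y+\sqrt\tau g)\le k$ for $\tau>0$. As $U(y)=0$, we obtain
$$\mathbb E\operatorname{dist}(y+tg,Z)^2\le kt^2.$$
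Finally, $\Psi_x$ is $1$-Lipschitz and constant on $Z$, so $|\Psi_x(y+tg)-\Psi_x(y)|\le\operatorname{dist}(y+tg,Z)$. This proves (4), and with it Proposition 6. ∎

## 5. Proof of Theorem 1

The step depends on the sketch, so we need a version of (4) that is uniform over the sketched ball.

**Lemma 9.** *Assume (H) or (E). Fix $x$ and $\delta>0$, let $S$ be a sketch, and put*
$$b=\delta^{-1}\sup_{\|u\|\le\delta}\Psi_x(x+S^Tu).$$
*Then $b\le\|S\|$, and $\mathbb Ee^{b^2/B^2}\le2$ for $B=C\sqrt\kappa\ge1$.*

*Proof.* The first claim follows from Lemma 5.

Put $t=\delta/\sqrt\ell$ and $\psi(s)=\Psi_x(x+ts)/t$. Then $\psi$ is $1$-Lipschitz, $\psi(0)=0$, and (4) holds with $\psi$ in place of $\Psi_x$. With the standard Gaussian matrix $G=\sqrt\ell\,S^T$,
$$b=\ell^{-1/2}\sup_{\|u\|\le1}\psi(Gu).$$

Append an independent Gaussian column $g$ to obtain $\tilde G=[G,g]$. For unit vectors $\omega\in\mathbb R^{\ell+1}$, put $X_\omega=\psi(\tilde G\omega)$. For $\omega=(u,\sqrt{1-\|u\|^2})$, inequality (4) gives $\psi(Gu)\le\mathbb E_gX_\omega+\sqrt k$. Therefore
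$$\sqrt\ell\;\mathbb Eb\le\mathbb E\sup_\omega X_\omega+\sqrt k .$$
Inequality (4) also gives $\mathbb EX_\omega\le\sqrt k$ for each fixed $\omega$.

To bound the increments we use an argument of Schechtman [18]. For unit $\omega,\omega'$, the vectors $\omega_\pm=(\omega\pm\omega')/2$ are orthogonal, so $\tilde G\omega_+$ and $\tilde G\omega_-$ are independent. Conditionally on $\tilde G\omega_+=\zeta$,
$$X_\omega-X_{\omega'}=\psi(\zeta+\|\omega_-\|g')-\psi(\zeta-\|\omega_-\|g')$$
with $g'$ standard Gaussian. This function of $g'$ is odd, hence has mean zero, and it is $\|\omega-\omega'\|$-Lipschitz.

By (F1), $\mathbb E\sup_\omega X_\omega\le\sqrt k+C\sqrt{\ell+1}$. Hence $\mathbb Eb\le C\sqrt\kappa$. Finally, $b$ is an $\ell^{-1/2}$-Lipschitz function of $G$ in the Frobenius norm, so Gaussian concentration gives the exponential moment bound. ∎

We now analyse Algorithm 1. Put $\pi_i=-q_i(u_i)\ge0$. Let $b_i$ be the variable of Lemma 9 for $(x_i,S_i)$, redefined as $0$ on null steps. By (2) with $j=0$,
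$$f(x_{i+1})\le f(x_i)-\pi_i+L(b_i\delta)^{p+1}.$$
Summing gives
$$\sum_{i<N}\pi_i\le\Delta+L\delta^{p+1}\sum_{i<N}b_i^{p+1}. \tag{6}$$

**The accumulated error.** Put $Y_i=b_i/B$ and $\Lambda=\min\{N^{1/(p+1)},\sqrt{8n}\}$, so that $M=N\Lambda^{1-p}$. Let $W_i=Y_i^{p+1}\mathbf 1_{\{Y_i\le\Lambda\}}$ and $\lambda=\frac12\Lambda^{1-p}$. Then $\lambda W_i\le Y_i^2/2$, so
$$e^{\lambda W_i}\le1+\lambda W_ie^{\lambda W_i}\le1+\lambda c_pe^{Y_i^2},\qquad c_p=\sup_{y\ge0}y^{p+1}e^{-y^2/2}.$$
By Lemma 9, the expectation of $e^{\lambda W_i}$ given the past is at most $e^{2c_p\lambda}$. Markov's inequality yields
$$\mathbb P\Bigl(\sum_{i<N}W_i>(2c_p+2)N\Bigr)\le e^{-2\lambda N}=e^{-M}.$$

If $\Lambda=\sqrt{8n}$, then $Y_i\le\Lambda$ always, by the null-step rule. Otherwise $\Lambda^2=M$, and $\mathbb P(\max_iY_i>\Lambda)\le2Ne^{-M}$. Thus, outside an event of probability $(2N+1)e^{-M}$, inequality (6) gives
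$$\bar\pi:=\frac1N\sum_{i<N}\pi_i\le\frac\Delta N+C_pL(B\delta)^{p+1}. \tag{7}$$

**Good iterations.** Put $\alpha=1/(4e\mu)$. Call iteration $i$ *good* if it is not null, $b_i\le2B$, and $\|S_iv\|\ge\alpha\|v\|$ for all $v\in V_{x_i}$. Given the past:

- the first condition fails with probability at most $1/8$, since $\mathbb E\|S_i\|_F^2=n$;
- the second fails with probability at most $2e^{-4}<1/8$, by Lemma 9;
- the third fails with probability at most $1/4$, by (F2) and $\dim V_{x_i}\le\ell_0$.

So each iteration is good with conditional probability at least $1/2$. By the Azuma–Hoeffding inequality, at least $N/4$ iterations are good, except with probability $e^{-N/8}$.

We have $\nabla q_i(w_i)=S_i\nabla T_{x_i}(z_i)$ and $\nabla T_{x_i}(z_i)\in V_{x_i}$. On a good iteration, admissibility and (2) with $j=1$ therefore give
$$\|\nabla f(z_i)\|\le\frac{2\pi_i}{\alpha\delta}+L(2B\delta)^p. \tag{8}$$

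At most $N/8$ indices have $\pi_i>8\bar\pi$. By (7) and (8), at least $N/8$ indices satisfy
$$\|\nabla f(z_i)\|\le C_p\,\mu\Bigl(\frac\Delta{N\delta}+L\kappa^{(p+1)/2}\delta^p\Bigr)=\Gamma N^{-p/(p+1)}.$$
The failure probability is at most $e^{-N/8}+(2N+1)e^{-M}\le C_pe^{-M/8}$, because $M\le N\le M^{(p+1)/2}$.

**Restarts.** We use the doubling device, as in [15]. Let $N^*\ge1$ be the least power of two with $N^*\ge(\Gamma/\epsilon)^{(p+1)/p}$. For $N\ge N^*$, the run of length $2N$ is needed only if the run of length $N$ fails. Hence
$$\mathbb EN_\epsilon\le2N^*+\sum_{N=1,2,4,\dots}2N\,C_p\,e^{-N^{2/(p+1)}/8}\le2N^*+C_p.\qquad∎$$

## 6. Proof of Theorem 2

**The function.** Write $x=(t,y,y')\in\mathbb R\times\mathbb R^{d-1}\times\mathbb R^{n-d}$, with $x_0=0$. Fix a smooth nondecreasing function $\chi$ with $\chi(u)=u$ for $u\le1$ and $\chi$ constant for $u\ge2$. For $R\ge3$, put
$$f(x)=4\log(1+e^{-\epsilon t})+\tfrac12R^2\chi(\|y\|^2/R^2).$$
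Then $f\ge0$, $f(0)<3$, and (A) holds with $L\le C_p(\epsilon^{p+1}+R^{1-p})$. Fix $R$ large and take $\epsilon$ small, so that $L\le\sigma_*/2$. The derivatives of orders $1,\dots,p+1$ are then bounded as claimed.

If $t\le1/\epsilon$, then $|\partial_tf|=4\epsilon/(1+e^{\epsilon t})>\epsilon$. Write the steps as $s_i=(a_i,v_i,v_i')$. Let $\mathcal P$ be the probability that some $x_i$ with $i\le N$ is $\epsilon$-stationary; we may take $N$ to be an integer. By Markov's inequality,
$$\mathcal P\le\epsilon\,\mathbb E\sum_{i<N}|a_i|. \tag{9}$$

**Two bounds on the steps.** Below, $C_*$ denotes constants depending only on $p,\theta,\sigma_*$. Put $d_i=f(x_i)-f(x_{i+1})$. The first condition in (1), together with $L\le\sigma_i/2$, gives
$$d_i\ge\frac{\sigma_i\|s_i\|^{p+1}}{2(p+1)!}.\quad\text{Hence}\quad\sum_id_i<3\quad\text{and}\quad\sum_i\|s_i\|^{p+1}\le C_*. \tag{10}$$

Let $\varkappa_i=\|S_i\|/\sigma_{\min}(S_i)$. We have $\|\hat s_i\|\le\|s_i\|/\sigma_{\min}(S_i)$, so the second condition in (1) gives
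$$\nabla f(x_{i+1})\cdot s_i\le\frac{\theta\varkappa_i\sigma_i+L}{p!}\|s_i\|^{p+1}\le3(p+1)\theta\varkappa_id_i .$$

By (10), all iterates satisfy $f<3$, and hence $\|y\|<R$. There $f$ is a convex function of $t$ plus $\frac12\|y\|^2$. Therefore $d_i\ge-\nabla f(x_{i+1})\cdot s_i+\frac12\|v_i\|^2$, and
$$\|v_i\|^2\le C_*\varkappa_id_i. \tag{11}$$

**Case (a).** Let $P_i$ be the projector onto the row space of $S_i$. Then $|a_i|\le\|P_ie_1\|\,\|s_i\|$ and $\mathbb E\|P_ie_1\|^2=\ell/n$. By (9), (10) and the inequalities of Hölder and Jensen,
$$\mathcal P\le C_*\,\epsilon\,N^{p/(p+1)}\sqrt{\ell/n}.$$
This proves (a).

**Cases (b)–(d).** Let $\nu=d-\ell\ge1$. Let $\xi_i$ be the supremum of $|a|/\|v\|$ over nonzero vectors $(a,v,v')$ in the row space of $S_i$. Writing $\sqrt\ell\,S_i=[\zeta,G,G']$, we have $\xi_i^2=\zeta^T(GG^T)^{-1}\zeta$. By (F4), $\xi_i^2$ is distributed as $\chi_\ell^2/\chi_\nu^2$.

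The row space of a Gaussian matrix is independent of its singular values, so $\xi_i$ and $\varkappa_i$ are independent. By (F2) and Hölder's inequality with exponents $3$ and $3/2$,
$$\mathbb E\varkappa_i\le\frac{Cn}{n-\ell}\le C(\ell+1).$$

Fix $\lambda\in(0,\infty]$ and split the sum in (9) according to whether $\xi_i\le\lambda$. For $\xi_i\le\lambda$, use $|a_i|\le\xi_i\|v_i\|$, (11) and Cauchy–Schwarz. For $\xi_i>\lambda$, use $|a_i|\le\|s_i\|$, (10) and Hölder. This gives
$$\sum_{i<N}|a_i|\le C_*\Bigl(\sum_{i<N}\varkappa_i\xi_i^2\mathbf 1_{\{\xi_i\le\lambda\}}\Bigr)^{1/2}+C_*\,\#\{i<N:\xi_i>\lambda\}^{p/(p+1)}.$$
By Jensen's inequality,
$$\mathcal P\le C_*\epsilon\Bigl(\frac{Nn}{n-\ell}\,\mathbb E\bigl[\xi^2\mathbf 1_{\{\xi\le\lambda\}}\bigr]\Bigr)^{1/2}+C_*\epsilon\bigl(N\,\mathbb P(\xi>\lambda)\bigr)^{p/(p+1)}. \tag{12}$$

For $\nu\in\{1,2\}$, the bound $\mathbb P(\chi^2_\nu\le u)\le Cu^{\nu/2}$ gives $\mathbb P(\xi>\lambda)\le C_\ell\lambda^{-\nu}$, with $C_\ell$ depending only on $\ell$. We choose $\lambda$ as follows.

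- If $\nu=1$, the truncated second moment is at most $C_\ell\lambda$. Take $\lambda=\epsilon^{-(p-1)/(2p)}$.
- If $\nu=2$, it is at most $C_\ell\log(2+\lambda)$. Take $\lambda=1/\epsilon$.
- If $\nu\ge3$, then $\mathbb E\xi^2=\ell/(\nu-2)\le3\ell/\nu$. Take $\lambda=\infty$.

In each case, (12) is at most $1/2$ for the stated $N$, once $c$ or $c'$ is small enough. ∎

## 7. Proof of Theorem 3

**Lemma 10.** *For $1\le j\le p$, almost surely $(2jm)^j$ evaluations at $x$ determine $D^jf(x)$.*

*Proof.* Consider the linear map that sends a homogeneous polynomial of degree $j$ to its compositions with the $(2jm)^j$ matrices $S^T$. Its minors are polynomials in the entries of these matrices. So it is almost surely injective if it is injective for one choice of matrices.

If $\ell\ge j$, split the coordinates into at most $2jm$ blocks of size at most $\lfloor\ell/j\rfloor$. Use the coordinate subspaces spanned by $j$-tuples of blocks. Each has dimension at most $\ell$, and the coefficient of every monomial can be read from one of them.

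If $\ell<j$, the space of polynomials has dimension at most $n^j\le(jm)^j$. Point evaluations span its dual, so that many lines suffice. ∎

**One run.** Given $N$, put $\delta=\gamma\,(Nm^{p(p-1)/2})^{-1/(p+1)}$ and $Q_{-1}=0$. For $i=0,\dots,N-1$, let $j(i)$ be the largest $j\le p$ such that $m^{j-1}$ divides $i$; in particular $j(0)=p$. Recover $D^jf(x_i)$ for $1\le j\le j(i)$ by Lemma 10, and set
$$Q_i(y)=Q_{i-1}(y)+\sum_{j=1}^{j(i)}\frac1{j!}\bigl(D^jf(x_i)-D^jQ_{i-1}(x_i)\bigr)[y-x_i]^j.$$
Take an admissible pair $(x_{i+1},z_i)$ for $Q_i$ on $B(x_i,\delta)$. The run returns the point $z=z_i$ for which $\|\nabla Q_i(z_i)\|$ is smallest.

**Model error.** Fix $i$, and put $E_i=f-Q_i$ and $B_j=B(x_i,m^{j-1}\delta)$. Let $i_j$ be the largest multiple of $m^{j-1}$ not exceeding $i$. Then $x_{i_j}\in B_j$. The updates at times $i_j+1,\dots,i$ have degree less than $j$, so $D^jE_i(x_{i_j})=0$.

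Put $e_j=\sup_{B_j}\|D^jE_i\|$ for $j\le p$, and $e_{p+1}=L$. The balls are nested, so $D^jE_i$ is $e_{j+1}$-Lipschitz on $B_j$. Hence $e_j\le2m^{j-1}\delta\,e_{j+1}$, and
$$\sup_{B(x_i,\delta)}\|\nabla f-\nabla Q_i\|\le\bar e:=2^pLm^{p(p-1)/2}\delta^p .$$

It follows that $Q_i(x_i)-Q_i(x_{i+1})\le f(x_i)-f(x_{i+1})+\bar e\delta$. Summing and using admissibility, we obtain
$$\|\nabla f(z)\|\le\frac{2\Delta}{N\delta}+3\bar e\le C_p\Bigl(\frac\Delta\gamma+L\gamma^p\Bigr)\Bigl(\frac{m^{(p-1)/2}}N\Bigr)^{p/(p+1)}. \tag{13}$$

**Cost.** Recover the derivatives at $x_0$ once, using $C_pm^p$ evaluations. Perform runs from $x_0$ with $N=1,2,4,\dots$. After each run, recover $\nabla f(z)$ and stop if $z$ is $\epsilon$-stationary.

After its initial point, a run recovers the derivative of order $j$ at most $N/m^{j-1}$ times, at cost $C_pm^j$ each. So a run costs at most $C_pmN$ evaluations, including the final test. By (13), the algorithm stops once
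$$N\ge C_p\,m^{(p-1)/2}\bigl((\Delta/\gamma+L\gamma^p)/\epsilon\bigr)^{(p+1)/p}.$$
Summing the geometric series of costs proves the theorem. ∎

## 8. Limitations

Hypothesis (H) bounds the Hessian rank everywhere, whereas the verification of AS.6 in [1] uses the rank only at the iterates. I do not know whether the threshold $\ell_0$ under (H) can be lowered to $r+1$ when $p\ge3$.

Theorem 2 concerns methods satisfying (1), not all algorithms that use sketches.

The algorithm of Theorem 3 stores $O(n^p)$ numbers and takes full-dimensional steps. It bounds evaluations only, and I do not claim that its exponent of $m$ is optimal.
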